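\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Recognition and automorphisms of token graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{token graph, Pasch configuration, Johnson graph, recognition algorithm, graph isomorphism}
\subjclass[2020]{05C60, 05C76, 05C85}

\begin{abstract}
Connected token graphs can be recognized in polynomial time, and a root can be found together with an isomorphism. Without connectivity, recognition is equivalent to the graph isomorphism problem. The method also determines the automorphisms of all token graphs of connected graphs with at least five vertices.
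\end{abstract}

\maketitle

\section{Introduction}
Token graphs have been introduced several times and under several names \cite{ABEL,AGRR,Token}. Here we determine the complexity of recognizing them and describe their automorphisms.

The vertices of the {\it $k$-token graph} $F_k(G)$ of an $n$-vertex graph $G$ are the $k$-element sets of vertices of $G$. Two sets are adjacent when their symmetric difference is an edge of $G$. Since $F_1(G)\cong G$, we speak of a token graph only if $2\le k\le n-2$, and then $G$ is called its {\it root}. The family includes:
\begin{itemize}
\item the Johnson graph $J(n,k)$ ($G$ is complete),
\item two consecutive levels of a hypercube ($G$ is a star),
\item the graph of Young diagrams in a $k\times(n-k)$ box ($G$ is a path),
\item the graph $K_{2,4}$ ($G$ is a $4$-cycle).
\end{itemize}
Fabila-Monroy, Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood \cite{Token} asked whether token graphs can be recognized in polynomial time. Fabila-Monroy and Trujillo-Negrete \cite{FT} asked for a polynomial-time algorithm finding a root. They gave one for connected roots containing neither a $4$-cycle nor a diamond as an induced subgraph.

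Our main result (Theorem \ref{theorem-rec}) answers both questions affirmatively for all connected graphs, with $k$ unknown and unbounded. For arbitrary graphs, recognition is equivalent to graph isomorphism (Theorem \ref{theorem-gi}). Uniqueness of the root is a different question, and an answer to it does not say how to find a root. It is treated in \cite{FT}, for almost all graphs in \cite{Luo}, and for $k=2$ in \cite{LH}. We use uniqueness only as a tool, and read it off from our procedure.

Automorphisms of token graphs are studied in \cite{Cuts,FGT,FT,Bip,IR,LH,Zhang}. Besides the obvious ones, two constructions are known: one from twin vertices \cite{Cuts} and one from Cartesian products \cite{Zhang}. By Theorem \ref{theorem-aut}, nothing else is needed. Symmetries of $2$-token graphs are considered in \cite{LH}, so we claim this theorem as new for $3\le k\le n-3$.

The method comes from Pankov, Petelczyc and \.Zynel \cite{PPZ}. They consider the points of fixed Hamming weight in a binary projective space and recover an outside point as a class of secants linked by Pasch configurations. This gives the points of weight two, and the graph $J(n,2)$ then gives the coordinates. The edges of $F_k(G)$ are such secants: they pass through the points of weight two which are edges of $G$. We recover these points in the same way, and the line graph of $G$ takes the place of $J(n,2)$. Classes of edges linked by $4$-cycles and line graphs are also used in \cite{FT}. The difficulty for a general root is that other $4$-cycles imitate Pasch configurations, and most of the paper is spent on separating the two.

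\section{Basic objects, examples and first properties}
All graphs are finite and simple. We write $x\sim y$ for adjacency and $\mu(x,y)$ for the number of common neighbours. A $4$-cycle is {\it clean} if each of its diagonals is a non-adjacent pair with $\mu=2$. Standard facts are collected in the Appendix.

Until Section 5, the graph $G$ is connected, $2\le k\le n-2$ and $X=F_k(G)$. The vertices of $X$ are called {\it positions} and its $4$-cycles {\it squares}. The elements of a position are {\it occupied} by tokens, and the other vertices of $G$ are {\it empty}. The {\it label} of an edge $AB$ is $A\sd B$. We write $T+u$ and $T-u$ for adding and removing an element. A fixed common part $S$ of the positions under discussion is often omitted, so that $ab$ stands for $S+a+b$.

{\it Complementation} is an isomorphism of $F_k(G)$ onto $F_{n-k}(G)$ preserving symmetric differences. We use it freely to interchange occupied and empty vertices.

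A pair of positions is {\it short} if its symmetric difference has two elements and {\it long} if it has four. Every pair with a common neighbour is short or long. The common neighbours of a short pair $T+u,T+v$ correspond to the common neighbours $c$ of $u,v$. They are
\begin{equation}\label{eq-short}
T+c\quad\text{if }c\notin T,\qquad\qquad T-c+u+v\quad\text{if }c\in T.
\end{equation}
For a long pair $aa',bb'$, each perfect matching of $G$ between $\{a,a'\}$ and $\{b,b'\}$ gives two common neighbours, and there are no others. Hence $\mu\in\{0,2,4\}$.

A long pair with $\mu=4$ is called {\it polar}, and its members are {\it poles}. They are the diagonals of a $4$-cycle of $G$. The six placements of two tokens on this cycle form an {\it octahedron}. The four common neighbours of the poles form its {\it equator}, which splits into two long pairs, called {\it opposite} pairs.

A square with two long diagonals has the form $(aa',ba',bb',ab')$, and its opposite edges have equal labels. Its four vertices and two labels form a Pasch configuration in the binary projective space, so we call it a {\it Pasch square}. A square with two short diagonals is a {\it rotation}. It is a clique of $J(n,k)$, so up to complementation it is $(T+z_1,\dots,T+z_4)$ for a $4$-cycle $(z_1,\dots,z_4)$ of $G$.

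\begin{prop}\label{prop-squares}
The following assertions hold.
\begin{enumerate}
\item[(A)] A square without a polar diagonal is a Pasch square or a rotation.
\item[(B)] A Pasch square is clean unless a $4$-cycle of $G$ contains both labels, and then it has a polar diagonal. A rotation is clean if and only if its cycle in $G$ is clean.
\item[(C)] Two edges with a common end have disjoint labels if and only if they lie on a Pasch square.
\end{enumerate}
\end{prop}

\begin{proof}
If a long pair has exactly two common neighbours, then they come from one matching and form a long pair. This gives (A). The rest is immediate from the description of common neighbours.
\end{proof}

\begin{exmp}\label{exmp-hex}
Three neighbours $v,x,x'$ of a vertex $u$ give the hexagon
$$(ux,\ vx,\ uv,\ vx',\ ux',\ xx')$$
with labels $uv,ux,ux',uv,ux,ux'$. A single token running round a $6$-cycle also gives a hexagon. Similarly, two tokens on a $4$-cycle and one token on $K_{2,4}$ give the same graph. Such subgraphs can be told apart only by their surroundings.
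\end{exmp}

\section{Recognition and automorphisms}
Every isomorphism of roots induces an isomorphism of token graphs. If $n=2k$, then complementation is an automorphism. There are two further constructions.

\begin{exmp}[\cite{Cuts}]
Let $u,v$ be {\it twins}, that is, vertices with the same neighbours outside $\{u,v\}$. Take a union $\mathcal K$ of components of $F_{k-1}(G-u-v)$. Interchange $T+u$ and $T+v$ for all $T\in\mathcal K$ and fix every other position. This map is called a {\it flip}. It is an automorphism, because a position containing both or neither of $u,v$ is adjacent to $T+u$ if and only if it is adjacent to $T+v$.
\end{exmp}

\begin{exmp}[\cite{Zhang}]
Let $k=2$ and let $G$ be a Cartesian product $G_1\square G_2$. The {\it swap}
$$\{(p_1,p_2),(q_1,q_2)\}\mapsto\{(p_1,q_2),(q_1,p_2)\}$$
is an automorphism of $X$. It fixes every pair with a common coordinate, in particular every edge of $G$. It interchanges the diagonals of every {\it mixed} $4$-cycle, that is, one with edges from both factors.
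\end{exmp}

We can now state the results.

\begin{theorem}\label{theorem-rec}
There is a polynomial-time algorithm which decides whether a given connected graph $X$ is a token graph. If it is, the algorithm returns $G$, $k$ and an isomorphism of $X$ onto $F_k(G)$.
\end{theorem}

\begin{theorem}\label{theorem-aut}
Let $G$ be connected, $n\ge5$ and $2\le k\le n/2$. The automorphism group of $F_k(G)$ is generated by the automorphisms induced from $G$, the flips, the swaps (if $k=2$) and complementation (if $n=2k$).
\end{theorem}

\begin{theorem}\label{theorem-gi}
Deciding whether an arbitrary graph is a token graph is equivalent to graph isomorphism under polynomial-time Turing reductions.
\end{theorem}

\begin{rem}
If $G-u-v$ is connected, then a flip at $u,v$ is trivial or induced by the transposition of $u$ and $v$. So, if $3\le k\le n/2$ and no pair of twins disconnects $G$, the group is $\operatorname{Aut}(G)$ for $n\ne2k$ and $\operatorname{Aut}(G)\times\mathbb Z_2$ for $n=2k$.
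\end{rem}

\section{Proof of Theorems \ref{theorem-rec} and \ref{theorem-aut}}
A {\it chart} of an abstract graph is an isomorphism of it onto a token graph. Both theorems follow from one statement.

\begin{prop}\label{prop-main}
There is a deterministic polynomial-time procedure which, given a connected token graph $X$ with more than six vertices as an abstract graph, returns a chart of $X$. This chart can be obtained from any chart of $X$ by composing with flips, swaps, complementations and maps induced by isomorphisms of roots.
\end{prop}

To deduce Theorem \ref{theorem-rec}, treat graphs with at most six vertices directly. Otherwise run the procedure, reject if it fails or exceeds its time bound, and check whether the output is a chart. For Theorem \ref{theorem-aut}, apply the proposition to two charts of $F_k(G)$: the identity and a given automorphism. The automorphism is then a composition of maps of the four listed types. Complementation commutes with induced maps, and both carry flips to flips. Induced maps also carry swaps to swaps. This gives the claim.

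To prove the proposition, fix a chart and identify $X$ with $F_k(G)$. Then $G$ is connected and $n\ge5$. The chart is used only in the analysis, and we modify it by the permitted operations as we go.

Three times we define {\it stable} families of configurations of bounded size. Each time the condition on a member can be checked in polynomial time and remains true when the family is enlarged. Hence there is a largest stable family. It is found in polynomial time by starting from all configurations and repeatedly deleting one which violates the condition.

\subsection{First step: polar pairs}
A {\it frame} is a non-adjacent pair $\{B,B'\}$ with $\mu(B,B')=4$. Its common neighbours form its equator, and $O$ denotes the set of all six positions. A {\it bridge} over two equator vertices $M,M'$ is a square $(C,N,D,N')$ outside $O$ such that
\begin{itemize}
\item the only edges between it and $O$ are $NM$, $N'M'$ and one of $CB,CB'$;
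\item $\mu(C,M)=\mu(C,M')=2$.
\end{itemize}

\begin{lemma}\label{lemma-oct}
Let $\{B,B'\}$ be polar and $C,C'\notin O$.
\begin{enumerate}
\item[(a)] An opposite pair is non-adjacent, has no common neighbour outside $O$ and has no bridge.
\item[(b)] If $C\sim B$, $C'\sim B'$ and $\{C,C'\}$ is a frame, then $\{C,C'\}$ is polar.
\item[(c)] If $C$ has two neighbours in the equator, then $\{C,B\}$ or $\{C,B'\}$ is polar.
\item[(d)] If $C\sim C'$ and their neighbourhoods in $O$ are $\{B,M\}$ and $\{B',M'\}$, with $M,M'$ in the equator, then $M,M'$ are opposite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the poles be $12$ and $34$, with common part $S$, and put $Y=\{1,2,3,4\}$. The label $g$ of an edge leaving $O$ meets $Y$ in at most one vertex. If $g\cap Y=\emptyset$, then the outer end has only one neighbour in $O$. Otherwise it has one or three tokens in $Y$, and complementation interchanges these cases. In the first of them it is $iy$ with $i\in Y$ and $y\notin S\cup Y$, and $iy\sim ij$ if and only if $y\sim j$.

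(a). Only the last assertion needs proof. Let $(C,N,D,N')$ be a bridge, and let $g$ be the label of the edge from $C$ to a pole. If $g\cap Y=\emptyset$, then $N=M\sd g$ and $N'=M'\sd g$. Thus $D=A\sd g$ for some $A\in O$, and $D\sim A$, a contradiction.

Otherwise we can assume that $C=4y$, $y\sim3$, $M=13$ and $M'=24$. Then $N=1y$, and $y\not\sim4$ since $N\not\sim14$. By \eqref{eq-short}, $N'$ corresponds to a common neighbour $w$ of $y$ and $2$. Here $w\notin Y$, since $w\ne4$ and $N'\notin O$. If $w\notin S$, then $N'=4w$ and $D$ is $1w$ or $yw$. The former is adjacent to $12$ and the latter is not adjacent to $N'$. If $w\in S$, then $N'=S-w+2+4+y$ and $D$ is one of
$$12\sd\{w,y\},\qquad 14\sd\{w,y\},\qquad 2y.$$
These are adjacent to $12$, $14$ and $23$, respectively. So, there is no bridge.

(b). If $\{C,C'\}$ is short, then the labels of $BC$ and $B'C'$ are $\{i,y\}$ and $\{j,y\}$ for distinct $i,j\in Y$. After complementation, one of $C,C'$ is $1y$ or $2y$ and the other is $3y$ or $4y$. Hence $C\sim C'$, a contradiction.

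(c). We can assume that $C=3y$ and $y\sim1,2$. Then $\{3y,12\}$ is polar.

(d). We can assume that $C=4y$, $B=34$ and $M=14$, so $y\sim1,3$ and $y\not\sim2$. The position $C'$ has two neighbours in $O$ and is adjacent to $4y$ and $12$. Hence it is $1y$ or $2y$. Since $y\not\sim2$, it is $2y$, and $M'=23$.
\end{proof}

A family $\mathcal D$ of frames is {\it stable} if every $\{B,B'\}\in\mathcal D$ satisfies the following:
\begin{enumerate}
\item[(D1)] the equator splits into two non-adjacent pairs, neither of which has a common neighbour outside $O$ or a bridge;
\item[(D2)] every frame $\{C,C'\}$ with $C,C'\notin O$, $C\sim B$, $C'\sim B'$ is in $\mathcal D$;
\item[(D3)] if $C\notin O$ has two neighbours in the equator, then $\{C,B\}$ or $\{C,B'\}$ is in $\mathcal D$.
\end{enumerate}

\begin{prop}
The largest stable family of frames is the family of polar pairs.
\end{prop}

\begin{proof}
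The polar pairs form a stable family by Lemma \ref{lemma-oct}. Suppose that a stable $\mathcal D$ contains a short pair $\{T+u,T+v\}$. Then $u\not\sim v$ and $\mu(u,v)=4$.

Assume first that $u,v$ have common neighbours $c\in T$ and $c'\notin T$, and put $T'=T-c+c'$. Both $T'+u$ and $T'+v$ lie outside $O$ and are adjacent to the equator vertices given by $c$ and $c'$. So, the splitting in (D1) never pairs an occupied common neighbour with an empty one. With \eqref{eq-short}, condition (D1) now gives:
\begin{enumerate}
\item[(i)] exactly two common neighbours $c_1,c_2$ lie in $T$, and $\mu(c_1,c_2)=2$.
\end{enumerate}
The long pairs $\{T'+u,T+v\}$ and $\{T'+v,T+u\}$ are not frames, since $u\not\sim v$. By (D3), $\mathcal D$ contains $\{T+u,T'+u\}$ and $\{T+v,T'+v\}$. In particular,
\begin{enumerate}
\item[(ii)] $\mu(c,c')=4$.
\end{enumerate}
The two new pairs are short with difference $\{c,c'\}$, and in each of them exactly one of $u,v$ is occupied. So, (i) and (ii) apply to them. Let $x\ne u$ be the second occupied common neighbour of $c,c'$ for the first pair. Then (ii) for the first pair gives $\mu(x,v)=4$, while (i) for the second gives $\mu(x,v)=2$. This case is therefore impossible.

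After complementation, all common neighbours $c_1,\dots,c_4$ of $u,v$ are outside $T$. By (D2), the pair stays in $\mathcal D$ when the tokens of $T$ move in $G-u-v$. By the previous case, a component of $G-u-v$ containing some $c_i$ has no tokens. As $T\ne\emptyset$, we can move a token to a vertex $y$ adjacent to one of $u,v$, say $u$. It is adjacent neither to $v$ nor to any $c_i$. Omitting $T-y$, we see that $(uv,uc_i,c_ic_j,uc_j)$ is a bridge over $yc_i,yc_j$ for all $i\ne j$. This contradicts (D1).
\end{proof}

So, the procedure knows all poles and octahedra.

\subsection{Second step: opposite pairs}
A splitting of the equator of an octahedron is {\it admissible} if it is as in (D1) and pairs $M$ with $M'$ whenever there are $C,C'$ as in Lemma \ref{lemma-oct}(d). The splitting into opposite pairs is admissible.

Twins $u,v$ form a {\it special pair} if they are the only common neighbours of some non-adjacent $c,d$. In that case $v$ is the only twin of $u$: a twin outside $\{c,d\}$ is adjacent to both $c$ and $d$, and neither of $c,d$ is a twin of $u$ because $c\not\sim d$. Thus distinct special pairs are disjoint.

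\begin{lemma}\label{lemma-twins}
Consider an octahedron on a cycle $(u,c,v,d)$. If the splitting $\{uc,ud\}$, $\{vc,vd\}$ is admissible, then $\{u,v\}$ is special and the splitting $\{uc,vc\}$, $\{ud,vd\}$ is not admissible.
\end{lemma}

\begin{proof}
By (D1) and \eqref{eq-short}, $c\not\sim d$ and their only common neighbours are $u,v$. Suppose that a vertex $x$ outside the cycle is adjacent to exactly one of $u,v$, say $u$. We can assume that $x$ is empty. If $x\not\sim c,d$, then $(xv,xc,xu,xd)$ is a bridge over $uc,ud$. Otherwise, say, $x\sim c$ and $x\not\sim d$. The adjacent positions $xv,xd$ then have the neighbourhoods $\{uv,vc\}$ and $\{cd,ud\}$ in $O$, so $vc$ must be paired with $ud$. Both cases are impossible, and $\{u,v\}$ is special.

If the other splitting were admissible too, then $c,d$ would be twins and the only common neighbours of $u,v$. This forces $n=4$.
\end{proof}

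Take an octahedron with two admissible splittings, and keep the notation of the lemma. Its inadmissible splitting gives a pair of positions with difference $\{u,v\}$. Starting from this pair, generate new pairs by two rules:
\begin{enumerate}
\item[(P1)] if a generated pair lies in the equator of an octahedron, take the other two vertices of this equator;
\item[(P2)] if $\{A,A'\}$ is generated and $(A,M,M',C)$, $(A',M,M',C')$ are clean squares, take $\{C,C'\}$.
\end{enumerate}

\begin{lemma}
The generated pairs are precisely all pairs $\{T+u,T+v\}$.
\end{lemma}

\begin{proof}
Rule (P1) preserves the difference of a pair. Consider (P2). A clean $4$-cycle of $G$ through one of the twins $u,v$ has $\{u,v\}$ as a diagonal. The position $A$ contains exactly one of them, so in a clean rotation through the edge $AM$ the vertex opposite to $A$ is $A'$. Since $M'\ne A'$, the first square is Pasch. So is the second, and $C\sd C'=A\sd A'$.

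Let $W$ be the set of common neighbours of $u,v$. The graph obtained from $G-u-v$ by making $W$ a clique is connected. It therefore suffices to pass from $T$ to $T\sd\{x,x'\}$ for one move along an edge $xx'$ of this graph. If $x,x'\in W$, use (P1) for the cycle $(u,x,v,x')$. Otherwise, say, $x'\notin W$ and $x\sim x'$ in $G$. As $x'$ is adjacent to at most one of $c,d$, there is $w\in\{c,d\}$ with $w\not\sim x'$, and then $w\ne x$. No $4$-cycle contains $xx'$ together with $uw$ or $vw$. So, (P2) applies with the common neighbour $M$ given by $w$.
\end{proof}

Take the subgraph induced on the generated positions and delete the edges inside generated pairs. What remains is two copies of $F_{k-1}(G-u-v)$, whose components are matched by the pairs. The procedure chooses one component from each matched couple. Let $U$ be the union of the chosen components and $U'$ the union of the others. After composing our chart with a flip, we have
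\begin{equation}\label{eq-sides}
U=\{A:u\in A,\ v\notin A\},\qquad U'=\{A:v\in A,\ u\notin A\}.
\end{equation}
The procedure discards every splitting of an equator which has one pair in $U$ and the other in $U'$. In any chart satisfying \eqref{eq-sides}, these pairs are not opposite.

Repeat this while some octahedron has two admissible splittings left. Its special pair has not been treated, since otherwise its wrong splitting would have been discarded. This pair is thus disjoint from the treated ones, and the new flip preserves all earlier equalities \eqref{eq-sides}. After at most $n/2$ rounds, the procedure knows the opposite pairs of the current chart.

\subsection{Third step: clean squares}
Two clean squares $Q,Q'$ are {\it matched} if they are disjoint and can be numbered cyclically so that $Q_i\sim Q'_i$ for all $i$.

\begin{lemma}\label{lemma-matched}
A clean Pasch square is not matched with a clean rotation.
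\end{lemma}

\begin{proof}
Suppose that $Q$ is Pasch and $Q'_i=T+z_i$, where $Z=(z_1,\dots,z_4)$ is clean. Each $Q_i$ is $T+w_i$ with $w_i\notin Z$, or $T-y_i+z_i+w_i$ with $y_i\in T$. Put $Y_i=T\setminus Q_i$. A vertex of $G$ is missing from none, from two consecutive, or from all positions of a Pasch square. So, we can assume that $Y_1=Y_2$ and $Y_3=Y_4$. Since $Q$ is not a rotation, we can also assume that $Y_3=\{y\}$.

If $Y_1=\emptyset$, then the opposite edges $Q_2Q_3$ and $Q_1Q_4$ have distinct labels $yz_3$ and $yz_4$. If $Y_1=\{y\}$, then both labels of $Q$ are edges of $Z$, and $Q$ is not clean. If $Y_1=\{y'\}$ with $y'\ne y$, then
$$Q_2\setminus T=Q_3\setminus T=\{z_2,z_3\},\qquad Q_1\setminus T=Q_4\setminus T=\{z_1,z_4\},$$
so $Q_1\not\sim Q_2$. Each case is impossible.
\end{proof}

An {\it entry} of a clean square $Q$ consists of a cyclic numbering $(Q_1,\dots,Q_4)$ and positions $P,P',N_2,N_4$ outside $Q$ such that
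\begin{itemize}
\item $(Q_3,Q_2,N_2,P)$ and $(Q_3,Q_4,N_4,P)$ are clean squares, called the {\it sides};
\item $\{P,P'\}$ is polar and is the set of all common neighbours of $N_2,N_4$;
\item $P'$ is adjacent to neither $Q_1$ nor $Q_3$.
\end{itemize}
Let $Q_i=T+z_i$ be a clean rotation, and let $y\in T$ be adjacent to $z_1$. Then $y\not\sim z_3$ and, omitting $T-y$, we obtain the entry
\begin{equation}\label{eq-entry}
Q_i=yz_i,\quad P=z_1z_3,\quad P'=z_2z_4,\quad N_2=z_1z_2,\quad N_4=z_1z_4.
\end{equation}
Both its sides are Pasch. Since $G$ is connected, moves of $T$ outside the cycle link every clean rotation, through matched rotations, to one with such an entry.

\begin{lemma}\label{lemma-grid}
Let a clean Pasch square have an entry. Up to complementation and interchanging the indices $2,4$, there are six distinct vertices forming cycles $(a,b,b',c)$ and $(c,b',a',w)$ such that
\begin{gather*}
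Q_1=bb',\quad Q_2=ba',\quad Q_3=aa',\quad Q_4=ab',\\
P=ca',\quad P'=b'w,\quad N_2=a'b',\quad N_4=cb'.
\end{gather*}
In particular, one side is a rotation. For $k=2$, no complementation is needed.
\end{lemma}

\begin{proof}
Write $Q$ as in the statement, with common part $S$. Put $Y=\{a,b,a',b'\}$ and let $g$ be the label of $Q_3P$. We have $P\not\sim Q_1$ because $Q$ is clean. Hence
\begin{equation}\label{eq-nocube}
Q_1,\ N_2,\ N_4\ \text{ have no common neighbour.}
\end{equation}
If $g\cap Y=\emptyset$, then $N_i=Q_i\sd g$ for $i=2,4$, and $Q_1\sd g$ contradicts \eqref{eq-nocube}.

Suppose that $g\subset Y$, say $g=ab'$ and $P=a'b'$. Both sides have a short diagonal, so they are rotations. Therefore $N_2=ca'$ with $c\notin S\cup Y$, and $N_4=S-d+a+a'+b'$ with $d\in S$. The labels of $PN_2$ and $PN_4$ are $b'c$ and $ad$. The octahedron of $\{P,P'\}$ thus lies on $\{a,b',c,d\}$ and has $Q_3$ in its equator, contrary to $P'\not\sim Q_3$.

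So, $|g\cap Y|=1$, and we can assume that $P=ca'$ with $c\notin S\cup Y$. Complementation is needed here only if $g$ meets $S$. Then $N_4=cb'$. The other side is a rotation, so $N_2=c'a'$ for a clean cycle $(a,b,c',c)$. If $c'\ne b'$, then $c'b'$ contradicts \eqref{eq-nocube}. Hence $c'=b'$. The labels of $PN_2$ and $PN_4$ are now $cb'$ and $a'b'$. So, the cycle of $\{P,P'\}$ is $(c,b',a',w)$ with $w\notin S$, and $P'=b'w$. Finally, $w\ne a$ since $Q$ is clean, and $w\ne b$ since $b\not\sim c$.
\end{proof}

For a family $\mathcal T$ of clean squares, let $\mathcal T^+$ consist of $\mathcal T$ and all squares with a polar diagonal. Call $\mathcal T$ {\it stable} if for every $Q\in\mathcal T$ there are positions $E,E'$ such that:
\begin{enumerate}
\item[(T1)] every clean square matched with $Q$ is in $\mathcal T$;
\item[(T2)] for every entry of $Q$, after interchanging $2,4$ and interchanging $E,E'$ where necessary, $N_2=E$, the position $Q_4$ is a pole of an octahedron with $Q_1,N_4,E'$ in its equator, and the path $Q_2N_2P'$ lies on a square of $\mathcal T^+$;
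\item[(T3)] every edge $Q_iC$ with $C\notin Q\cup\{E,E'\}$ lies on a square of $\mathcal T^+$ together with an edge of $Q$ at $Q_i$.
\end{enumerate}
The clean Pasch squares form a stable family, with $\{E,E'\}=\{ab,a'b'\}$. Indeed, (T1) and (T2) follow from Lemmas \ref{lemma-matched} and \ref{lemma-grid}. In (T3), the label of $Q_iC$ is disjoint from one of the labels of $Q$.

From now on, $\mathcal T$ is the largest stable family. By \eqref{eq-entry} and Lemma \ref{lemma-grid}, it contains a rotation if and only if some member has an entry with both sides in $\mathcal T$. The procedure can test this.

\begin{prop}\label{prop-exc}
If $\mathcal T$ contains a rotation, then $k=2$ up to complementation, and every edge of $G$ lies on a $4$-cycle.
\end{prop}

\begin{proof}
Let the rotation be $Q_i=T+z_i$ on a cycle $Z$. By (T1), it stays in $\mathcal T$ when $T$ moves in $G-Z$. Suppose that $y\in T$ is adjacent to $z_1$, and apply (T2) to \eqref{eq-entry}. The octahedron in (T2) lies on a cycle $(y,z_1,z_4,y')$ with $y'$ empty. Also $y'\notin Z$, because $Z$ is clean. So, both $E$ and $E'$ contain $T-y$, and one of them omits $y$. Consequently, at most one element of $T$ has a neighbour in $Z$, and this remains true under all moves in $G-Z$.

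If the component of $y$ had a second token, we could occupy both $y$ and $y'$. A token in another component could also be moved next to $Z$. Hence $|T|=1$ and $k=2$.

Call a cycle {\it good} if it carries a rotation from $\mathcal T$. Let $Z$ be good with $T=\{q\}$, and let $K$ be the component of $q$ in $G-Z$. By connectivity, it suffices to show that every edge $z_1y$ with $y\notin Z$ lies on a good cycle.

If $y\in K$, take $q=y$. By (T2), the path $yz_2,\,z_1z_2,\,z_4z_2$ lies on a square of $\mathcal T^+$. Since $z_2\not\sim z_4$, \eqref{eq-short} shows that this square is a rotation, so it is in $\mathcal T$.

If $y\notin K$, take $q$ adjacent to $Z$. Then $E,E'\subset Z\cup K$, and (T3) applies to $C=qy$. It gives a square of $\mathcal T^+$ through $qy,\,qz_1,\,qz_j$. Since $q\not\sim y$, this is again a rotation in $\mathcal T$.
\end{proof}

If $\mathcal T$ contains no rotation, then the procedure knows the clean Pasch squares and goes to Subsection \ref{subs-last}.

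\subsection{The case when $\mathcal T$ contains a rotation}
We can assume that $k=2$. By Proposition \ref{prop-exc}, the edges of $G$ are precisely the positions lying in equators of octahedra. Two of them share a vertex of $G$ if and only if they have a common neighbour in $X$ and are not an opposite pair. So, the line graph of $G$ is known. By Fact \ref{fact-line}, we can assume that the procedure knows $G$ and the vertex of $X$ corresponding to each edge.

Let $x,x'$ be at distance two in $G$. The edges of $G$ which are adjacent in $X$ to $xx'$ are $xc$ and $x'c$, for the common neighbours $c$ of $x,x'$. They distinguish $xx'$ from all other non-edges, except when $xx'$ is a diagonal of a clean $4$-cycle $Z$. In that case only the two diagonals of $Z$ can be confused.

For each clean $Z$, assign its two diagonals to the two poles arbitrarily. Let $t_Z\in\mathbb F_2$ be $1$ if the assignment is wrong and $0$ otherwise. Put $t(x,z,x')=t_Z$ if the path $xzx'$ lies on a clean $Z$, and $t(x,z,x')=0$ if there is no such $Z$. Write $d$ for the distance in $G$, and call $Z$ {\it flat} if
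$$d(s,z_1)+d(s,z_3)=d(s,z_2)+d(s,z_4)\quad\text{for every vertex }s.$$

\begin{lemma}\label{lemma-linear}
The following values can be computed in polynomial time:
\begin{enumerate}
\item[(L1)] $t(x,z,x')+t(x,z,x'')+t(x',z,x'')$ for distinct neighbours $x,x',x''$ of $z$;
\item[(L2)] $t_Z$ for every clean $Z$ which is not flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(L1). We can assume that at least one of the three paths lies on a clean cycle. Choose a candidate for each of $xx',xx'',x'x''$. If $(z,x,w,x')$ is clean, then the wrong candidate for $xx'$ is $zw$.

If only this candidate is wrong, then the three have the common neighbour $wx''$. If none is wrong, they have no common neighbour, since no set meets each side of a triangle in exactly one vertex. If exactly two are wrong, the candidates are, say, $zw,zw',x'x''$ with $w\ne w'$. A common neighbour would be $zx'$ or $zx''$, which gives $\mu(z,w')\ge3$ or $\mu(z,w)\ge3$. This is impossible.

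So, some choice has a common neighbour, and every such choice has an odd number of wrong candidates. Comparing one with our assignment gives the sum.

(L2). The distance in $X$ from $pq$ to the nearest edge of $G$ containing $s$ is $d(s,p)+d(s,q)-1$. Indeed, this quantity vanishes exactly at those edges and changes by at most one under a move. When it is positive, it is decreased by moving towards $s$ the nearest token not at $s$. These distances distinguish the diagonals of a non-flat cycle.
\end{proof}

Lemma \ref{lemma-linear} gives a consistent linear system for the $t_Z$. The procedure takes any solution and corrects its assignment accordingly. Let $\mathcal Z$ be the set of cycles on which the assignment is still wrong.

\begin{lemma}
If $\mathcal Z\ne\emptyset$, then $\mathcal Z$ is the set of mixed $4$-cycles of a decomposition $G=G_1\square G_2$.
\end{lemma}

\begin{proof}
By (L2), all cycles of $\mathcal Z$ are flat. By (L1), the edges at each vertex fall into two classes, so that two edges lie on a cycle of $\mathcal Z$ exactly when their classes differ. If both classes are non-empty at a vertex, then the same holds at its neighbours, and hence everywhere. Split every vertex into two copies, one for each class. We call the components of the resulting graph {\it layers}.

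We claim that the layers of the two copies of $z$ have no other vertex $z'$ of $G$ in common. Otherwise, take paths $x_0,\dots,x_r$ and $y_0,\dots,y_l$ from $z$ to $z'$ in these layers, starting at different copies of $z$. Extend $h(i,0)=x_i$, $h(0,j)=y_j$ to an array $h(i,j)$ whose cells are cycles of $\mathcal Z$. This can be done cell by cell, as the boundary paths and the previous cells show that the edges from $h(i,j)$ to $h(i+1,j)$ and $h(i,j+1)$ are in different classes. Summing the flatness equalities over the cells gives
$$d(s,z)+d(s,h(r,l))=2d(s,z').$$
For $s=z'$ we get $z=z'$, which proves the claim. In particular, the two layers at $z$ are distinct. The layers are therefore the vertices of a connected simple graph $\Lambda$ whose edges are the vertices of $G$.

The rest is the usual square argument for Cartesian products (cf.\ \cite{HIK}). Let $zx$ be an edge of a layer $M$, and let $L,L'$ be the other layers at $z,x$. For an edge $zz_1$ of $L$, there is a cycle $(z,z_1,x_1,x)\in\mathcal Z$. Its edge $xx_1$ is in $L'$, and $z_1x_1$ is in the other layer at $z_1$. Continuing along $L$, we see that every layer meeting $L$ also meets $L'$, and the two intersection vertices are adjacent in that layer.

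Since $M$ is connected, all neighbours of $M$ in $\Lambda$ have the same neighbourhood. This holds for every $M$, so $\Lambda$ is complete bipartite. The vertices of $G$ are then all pairs $(L,M)$ of layers from the two parts. Adjacency of $(L,M)$ and $(L',M)$ does not depend on $M$, and likewise in the other coordinate. This is the required decomposition.
\end{proof}

After composing our chart with the corresponding swap, if there is one, the assignment is correct. The edges of $G$, and hence the opposite pairs, are unaffected. Thus $P,N_2,N_4$ are known as subsets of $G$ for every entry. They have a common vertex in \eqref{eq-entry} and none in Lemma \ref{lemma-grid}. By Lemma \ref{lemma-matched}, a clean square is a rotation if and only if a chain of matched squares links it to one having an entry with $P\cap N_2\cap N_4\ne\emptyset$. So, the clean Pasch squares are known in this case too.

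\subsection{Last step: labels}\label{subs-last}
A non-clean square is Pasch exactly when one diagonal is polar and the other is an opposite pair of its octahedron. Hence all Pasch squares are known. Two edges with a common end are {\it linked} if they lie on no Pasch square, that is, if their labels meet.

We now recover each edge of $G$ as a class of secants, following \cite{PPZ}. Pasch squares alone need not suffice when $G-u-v$ is disconnected, so hexagons are also used. Consider the $6$-cycles of $X$ whose consecutive edges are linked. A family of them is {\it stable} if every member $(H_1,\dots,H_6)$, in every cyclic numbering, has the following property:
\begin{enumerate}
\item[(H)] if $(H_i,H_{i+1},H'_{i+1},H'_i)$ are Pasch squares for $i=1,\dots,4$, then for some $H'_6$ this also holds for $i=5,6$ (indices modulo $6$), and $(H'_1,\dots,H'_6)$ is in the family.
\end{enumerate}
Let $\mathcal H$ be the largest stable family.

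\begin{lemma}\label{lemma-hex}
The family $\mathcal H$ contains all hexagons from Example \ref{exmp-hex}. In every member of $\mathcal H$, opposite edges have equal labels.
\end{lemma}

\begin{proof}
In Example \ref{exmp-hex}, four consecutive edges carry all three labels. The common label of the edges $H_iH'_i$ is disjoint from them, so these hexagons form a stable family.

In a member of $\mathcal H$, all non-antipodal pairs are short. Suppose that an antipodal pair is not short. Then it is long, and the other four positions are its common neighbours in $J(n,k)$. The hexagon consists of all placements of two tokens on four vertices, and antipodal placements are complementary. This gives the claim.

Otherwise the hexagon is a clique of $J(n,k)$. Up to complementation, it is $(T+z_1,\dots,T+z_6)$ for a $6$-cycle $Z$. By (H), we can move $T$ in $G-Z$ until some $y\in T$ is adjacent to a vertex of $Z$, say $z_6$. The move from $y$ to $z_6$ then violates (H).
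\end{proof}

Let $\approx$ be the equivalence relation on the edges of $X$ generated by the following pairs:
\begin{enumerate}
\item[(R1)] opposite edges of a Pasch square;
\item[(R2)] two edges at opposite vertices of a Pasch square, each being the only edge at its vertex linked with both edges of the square there;
\item[(R3)] opposite edges of a member of $\mathcal H$.
\end{enumerate}

\begin{prop}
Two edges of $X$ are equivalent if and only if they have the same label.
\end{prop}

\begin{proof}
Rules (R1) and (R3) preserve labels. In $(aa',ba',bb',ab')$, the edges linked with both edges of the square at $aa'$ are labelled by those of $ab',a'b$ which are edges of $G$. The same holds at $bb'$, so (R2) also preserves labels.

The edges labelled $uv$ join the pairs $T+u,T+v$. In $G-u-v$, make a clique of all vertices adjacent to $u$ or $v$. The result is connected, so it suffices to treat one move of $T$ along an edge $xx'$ of it. If $x\sim x'$ in $G$, use (R1). If $x\not\sim x'$ and, up to renaming, $x\sim u$ and $x'\sim v$, use (R2) for the square with labels $xu,x'v$ at its vertices $xv,ux'$. In the remaining case, $x,x'$ are both adjacent to $u$ or both adjacent to $v$. Then use (R3) and Example \ref{exmp-hex}.
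\end{proof}

Two edges of $G$ share a vertex if and only if they label two linked edges of $X$. So, the classes of $\approx$ form a known copy of the line graph of $G$. By Fact \ref{fact-line}, the procedure obtains $G$ and all labels, up to an isomorphism of roots.

Fix a position $A_0$. For every $A$, the set $A\sd A_0$ is the sum modulo two of the labels along a path from $A_0$ to $A$. An end of an edge labelled $uv$ contains exactly one of $u,v$. This gives the parity of $|A_0\cap\{u,v\}|$ for every edge $uv$ of $G$. As $G$ is connected, $A_0$ is determined up to complementation, and so is the whole chart. Proposition \ref{prop-main} is proved.

\section{The disconnected case}
By Proposition \ref{prop-main}, a connected token graph with more than six vertices has only one root up to isomorphism. The same holds for six vertices, where $n=4$. The number of edges distinguishes the connected roots on four vertices, except for two pairs. The path and the star are separated by Example \ref{exmp-hex}, and the two roots with four edges by the presence of triangles.

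For $k=2$, the next lemma appears in \cite{LH}.

\begin{lemma}\label{lemma-prime}
Every connected token graph is prime with respect to the Cartesian product.
\end{lemma}

\begin{proof}
Suppose that $X=X_1\square X_2$ non-trivially, and colour the edges by the factors. Opposite edges of a square have the same colour. Two edges of different colours with a common end lie on a clean square.

Suppose that such a square is a rotation. Moving the other tokens preserves its colours, so we can assume that it has the entry \eqref{eq-entry}. Then $PN_2$ and $PN_4$ have different colours, but they lie on no clean square. Hence linked edges have the same colour.

Choose a two-coloured Pasch square whose labels $e,e'$ are as close as possible in $G$. Let $g$ be the first edge of a shortest path from $e$ to $e'$. At some vertex of the square there is an edge labelled $g$, and it has the colour of the edge labelled $e$. If $g$ meets $e'$, it also has the other colour. If not, we obtain a two-coloured Pasch square with the closer labels $g,e'$. Both cases are impossible.
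\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-gi}]
The components of $F_k(G)$ correspond to the distributions of tokens among the components $C$ of $G$. Each is the Cartesian product of the corresponding graphs $F_j(C)$.

{\it Hardness.} The reduction is analogous to the one for factoring disconnected graphs \cite{FHS}. Isomorphism testing reduces to the case of connected graphs $G_1,G_2$ on $m\ge5$ vertices. Put $X=F_2(G_1)\sqcup G_2$. If $G_1\cong G_2$, then $X\cong F_2(G_1\sqcup K_1)$.

Conversely, let $X\cong F_k(G)$ with $2\le k\le n/2$. If a union of components of $G$ had between $2$ and $n-2$ vertices, then the number of tokens in it would take at least three values. As $X$ has two components, $G=C\sqcup K_1$ with $C$ connected. Comparing sizes gives $k<n/2$ and
$$F_k(C)\cong F_2(G_1),\qquad F_{k-1}(C)\cong G_2.$$
So, $C\cong G_1$, which forces $k=2$ and $G_2\cong G_1$.

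{\it Recognition with an isomorphism oracle.} Try every pair $(n,k)$ with $2\le k\le n-2$ and $\binom nk=|X|$. Factor the components of $X$ into primes (Fact \ref{fact-prod}). For a prime $Y$, let $e_Y(H)$ be its multiplicity in a connected graph $H$. Put $\nu_Y=\sum_H|H|\,e_Y(H)$, summing over the components of $X$. If $X\cong F_k(G)$ and $G$ has $m_C$ components isomorphic to $C$, then
\begin{equation}\label{eq-count}
\nu_Y=\sum_C m_C\sum_j\binom{|C|}{j}\binom{n-|C|}{k-j}\,e_Y(F_j(C)).
\end{equation}

For each connected $C$ with $2\le|C|\le n$, choose $j$ with $0\le k-j\le n-|C|$ and $0<j<|C|$. If $|C|\ge4$, we also require $2\le j\le|C|-2$, which is possible since $2\le k\le n-2$. The graph $Y_C=F_j(C)$ is prime by Lemma \ref{lemma-prime}, or because it has two or three vertices.

If $D\not\cong C$ is connected and $|D|\le|C|$, then $Y_C$ is not a factor of any $F_i(D)$. This is clear for $|C|\le3$. For $|C|\ge4$, the graph $F_i(D)$ is either smaller than $Y_C$ or a prime with a different root.

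If $m_C>0$, then $Y_C$ is a prime factor of a component of $X$. So, every non-trivial component of $G$ has at most three vertices or is a root of one of these factors. Theorem \ref{theorem-rec} gives a list of polynomially many candidates. Remove repetitions and candidates with more than $n$ vertices.

When the candidates are ordered by decreasing size, the equations \eqref{eq-count} for $Y=Y_C$ form a triangular system with non-zero diagonal. Its coefficients can be computed with the oracle, since every $F_j(C)$ contributing to them has at most $|X|$ vertices. If the solution consists of non-negative integers and uses at most $n$ vertices, add isolated vertices to obtain $G$. Finally, ask the oracle whether $F_k(G)\cong X$.
\end{proof}

\section{Appendix}
Every clique of $J(n,k)$ lies in a {\it star}, formed by the sets containing a fixed $(k-1)$-set, or in a {\it top}, formed by the subsets of a fixed $(k+1)$-set. Complementation interchanges stars and tops. If $C$ is connected, then every $F_j(C)$ is connected, so tokens can be rearranged arbitrarily within a component. Both statements can be found in \cite{Token}.

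\begin{fact}[\cite{Lehot,Whitney}]\label{fact-line}
Let $G,G'$ be connected graphs, where $G$ has at least five vertices. Every isomorphism between their line graphs is induced by an isomorphism of $G$ onto $G'$. Given a connected line graph, one can find in polynomial time a connected graph $G'$ and an isomorphism onto the line graph of $G'$.
\end{fact}

\begin{fact}[\cite{FHS,HIK}]\label{fact-prod}
Every connected graph is a Cartesian product of prime graphs, uniquely up to order and isomorphism of the factors. The factors can be found in polynomial time.
\end{fact}

\end{document}
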